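\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[colorlinks,linktocpage=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
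\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ori}{\mathrm{Ori}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\hKO}{\widehat{KO}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\heta}{\widehat{\eta}}
\newcommand{\Ind}{\widehat{\mathrm{Ind}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title{Differential $KO$-theory via massive Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the Gomi--Yamashita model of twisted differential $KO$-theory with the Hopkins--Singer theory, and we prove a families index theorem for it in all degrees. The differential pushforward of a pair of gradations is the large mass limit of the corresponding pair of massive Dirac operators. It follows that the phase of the regularized Pfaffian of a fermion with position-dependent mass converges to the pushforward, as Gomi and Yamashita expected.
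\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we prove an index theorem in twisted differential $KO$-theory and apply it to the partition functions of massive fermions. We work in the model $\hKO_+$ of Gomi and Yamashita \cite{GY}. Its elements $[S,h_0,h_1,\eta]$ are given by a Clifford module $S$, two gradations $h_0,h_1$ on it, and a differential form $\eta$. A variant $\hKO_-$ uses skew-adjoint mass terms instead of gradations. The main theorem of \cite{GY} says that both models satisfy the axioms of a differential extension of twisted $KO$-theory. It does not compare them with the theory of Hopkins and Singer \cite{HS}, and it provides no pushforward. In \cite[1.1.2]{GY} the authors ask for a description of the pushforward, and they expect it to give the phase of the Pfaffian of a massive Dirac operator in the long-range limit. We settle these three points.

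Differential complex $K$-theory is well understood. Bunke and Schick \cite{BS} proved that it is unique once an $S^1$-integration is given, by an argument that applies to untwisted $KO$-theory too. Klonoff \cite{Kl} identified the pushforward to a point with an eta invariant, and Freed and Lott \cite{FL} proved the families index theorem. In the real case, Grady and Sati \cite{GS1,GS2} developed the homotopy-theoretic side. Berwick-Evans \cite{BE} constructed an analytic pushforward of vector bundles along spin families, leaving the differential topological index to future work. Su \cite{Su} treated degrees and fiber dimensions divisible by $8$. Freed \cite[Conjecture 5.10]{Fr} conjectured an eta invariant formula for the pushforward on pin manifolds. We know of no earlier index theorem that covers all degrees or nontrivial twists.

In Section \ref{sec_unique} we show that the action of real vector bundles makes differential $KO$-theory rigid. Any two twisted differential extensions with such an action are uniquely isomorphic (Theorem \ref{thm_unique}). In particular $\hKO_\pm$ is the Hopkins--Singer theory. We also show that a pushforward is determined by a few formal properties, the main one being locality (Theorem \ref{thm_unique_push}).

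The analysis is in Sections \ref{sec_eta} and \ref{sec_index}. Let $p\colon X\to B$ be a bundle of closed Riemannian manifolds with vertical tangent bundle $V$, and let $\cB$ be a twist on $B$. No orientation or spin structure is assumed. A module $S$ over $p^*\cB\hot C(V)$ has a fiberwise Dirac operator $D$. If $h$ is a gradation on $S$ and $T$ is large, then $D+Th$ is invertible, so it is a gradation on an infinite-dimensional $\cB$-module. A pair of such operators has a differential index in $\hKO_+^{\cB}(B)$. Our main result, Theorem \ref{thm_main}, is
\[
\Ind(D+Th_0,\,D+Th_1)=p_*[S,h_0,h_1,0]+a(\omega_T),\qquad \omega_T=O(T^{-1}),
\]
where $p_*$ is the differential pushforward and $\omega_T$ is an explicit form. Nothing is assumed about the kernel of $D$. For parallel gradations this gives an index theorem of the customary type, with an eta form (Corollary \ref{cor_massless}). Over a point it gives an eta invariant formula of the kind conjectured by Freed, for every twist.

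Several of our tools are borrowed. The use of universal classes follows \cite{BS}. Eta forms of smoothing perturbations are due to Melrose and Piazza \cite{MP}, and the word ``taming'' is Bunke's \cite{Bu1}. Local index theory for superconnections is due to Kahle \cite{Ka}, and a related adiabatic limit in complex $K$-theory is used by Gorokhovsky and Lott \cite{GL}. Our reduction to vector bundles is a form of the Pontryagin--Thom argument, close in spirit to Ebert's proof of the topological index theorem \cite{Eb}. Two longer computations are postponed to Section \ref{sec_proofs}.

\subsection{The physical motivations}
Two families of mass terms $m_0,m_1$ on an $n$-dimensional spacetime $X$ define a class in $\hKO^{n-3}(X)$ \cite[1.1.1]{GY}. The corresponding partition function is formally a ratio of Pfaffians. With the heat kernel regularization, we prove in Section \ref{sec_pf} that
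\[
\text{phase of }\ \frac{\Pf(\slashed D+Tm_1)}{\Pf(\slashed D+Tm_0)}\ \longrightarrow\ p_*[m_0,m_1]\in\hKO^{-3}(\pt)\simeq U(1)\qquad(T\to\infty).
\]
The masses may vary arbitrarily over $X$. Background gauge fields and non-orientable spacetimes are allowed. For constant masses, the relation with eta invariants is known from Witten and Yonekura \cite{WY}. For varying masses of Dirac fermions on null-bordant spacetimes, Choi and Ohmori \cite{CO} derived a formula for the phase by path integral arguments.

Together with a theorem of Yamashita \cite{Ya}, our result shows that the long-range partition function has the deformation class predicted by Freed and Hopkins \cite[Conjecture 9.70]{FH} (Corollary \ref{cor_FH}). This is a statement about partition functions. We do not construct the fully extended field theory that appears in their conjecture.

\section{Preliminaries}

\subsection{Notations}
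\begin{itemize}
\item Manifolds may have corners. They are compact, except for parameter intervals, vector bundles and open subsets. A \emph{pair} $(X,Y)$ consists of a manifold and a closed submanifold. When only homotopy types matter, we replace closed subsets by regular neighborhoods without comment.
\item A \emph{twist} $\cA$ is a smooth bundle of nondegenerate simple central graded $*$-algebras over $\R$ \cite[2.2]{GY}. It has a type $k\in\Z_8$, a local volume element $u$ determined up to sign, and the line bundle $\Ori(\cA)=\R u$.
\item We put $\Sigma^{0,1}\cA=\cA\hot Cl_{0,1}$ and call the new generator $\beta$, so $\beta^2=1$. In the Clifford bundle $C(V)$ we have $c(v)^2=-|v|^2$.
\item Modules are ungraded and carry inner products and compatible metric connections. The space $\End^i_\cA(S)$ consists of the $\xi$ with $\xi c=(-1)^{i|c|}c\xi$ for homogeneous $c\in\cA$. Elements of $\End^1_\cA(S)$ anticommute with odd forms. A \emph{gradation} is an invertible self-adjoint section of $\End^1_\cA(S)$.
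\item $\Omega^{[j]}$ denotes the $\Ori(\cA)$-valued forms of degree $\equiv j \pmod 4$ whose pullback to $Y$ vanishes, and $H^{[j]}$ denotes their cohomology. The operator $\cN$ multiplies $j$-forms by $(2\pi)^{-j/2}$.
\item To integrate over a parameter interval we move its differential to the left. To integrate over the fibers of a family we move the vertical differentials to the right.
\end{itemize}

\subsection{The model \texorpdfstring{$\hKO_+$}{KO+}}
We recall \cite[Sections 3 and 4]{GY}. Define a supertrace on $\End_\cA(S)$ by
\[
\tau_\cA(\xi)=(\dim\cA)^{-1/2}\,\Tr(u\xi)\,u
\]
if $\xi$ has parity $k+1$, and by zero on the other parity. Fix a connection on $\cA$, and regard its curvature $R^\cA$ as a $2$-form with values in the skew-adjoint part of $\cA^0$. For a compatible superconnection $\bA$ put
\[
F(\bA)=\bA^2-R^\cA,\qquad \Theta(\bA)=\tau_\cA\bigl(e^{-F(\bA)}\bigr).
\]
The form $\Theta(\bA)$ is closed. Adding the same $\cA$-valued $1$-form to $\bA$ and to the connection on $\cA$ does not change $F(\bA)$, so the connection on $\cA$ plays no role. The Pontryagin character form of a gradation is
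\[
\Ph(h)=-\pi^{-1/2}\,\cN\int_{t\in(0,\infty)}\Theta(d_t+\nabla+th).
\]
This is the normalization of \cite{GY}; we have only moved a factor $\sqrt2$ between the trace and $\cN$.

The group $\hKO_+^\cA(X,Y)$ is generated by cocycles $(S,h_0,h_1,\eta)$, where $h_0,h_1$ are gradations that agree on $Y$ and $\eta\in\Omega^{[k-1]}/\Ima d$. Addition is the direct sum. We put
\begin{gather*}
a(\eta)=[0,0,0,\eta],\qquad I[S,h_0,h_1,\eta]=[S,h_0,h_1]\in KO^\cA(X,Y),\\
R[S,h_0,h_1,\eta]=\Ph(h_1)-\Ph(h_0)+d\eta .
\end{gather*}
The relation is $[S,h_0,h_1,0]=a(\int_0^1\Ph(h_r))$ for a homotopy $h_r$ that is constant on $Y$.\footnote{These are the conventions of the introduction of \cite{GY} with $\eta$ replaced by $-\eta$, so that $Ra=d$.}

\begin{defn}[Module extensions]
A \emph{differential extension} is a contravariant functor $\hE$ of $(X,Y,\cA)$ with natural homomorphisms $R,I,a$, such that $Ra=d$, the form $R(\hat x)$ is closed and represents $\Ph_{\rm top}(I\hat x)$, and the sequence
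\[
KO^{\Sigma^{0,1}\cA}(X,Y)\xrightarrow{\Ph_{\rm top}}\Omega^{[k-1]}/\Ima d\xrightarrow{a}\hE^\cA(X,Y)\xrightarrow{I}KO^\cA(X,Y)\to0
\]
is exact. It is a \emph{module extension} if it is naturally a module over the Grothendieck ring of Euclidean vector bundles $L\to X$ with metric connections, and $R,I,a$ are linear. Here $L$ acts on forms through $\Ph(L)=\cN\,\Tr\exp(R^L)$.
\end{defn}

\begin{fact}[{\cite[Sections 4 and 5]{GY}}]
The functor $\hKO_+$ is a differential extension. The functor $\hKO_-$ is obtained from it by an explicit change of twist, compatible with $R$, $I$ and $a$.
\end{fact}

Since $\Ph(h\otimes1_L)=\Ph(h)\wedge\Ph(L)$, the tensor product makes $\hKO_+$ a module extension. In any differential extension we have the \emph{homotopy formula}
\begin{equation}\label{eq_homotopy}
\hat x|_1-\hat x|_0=a\Bigl(\int_0^1R(\hat x)\Bigr),\qquad \hat x\in\hE([0,1]\times X,[0,1]\times Y).
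\end{equation}
The group $\ker R\cap\ker I$ is
\[
\cT^\cA(X,Y):=H^{[k-1]}\big/\Ph_{\rm top}\bigl(KO^{\Sigma^{0,1}\cA}(X,Y)\bigr).
\]
It is a compact torus. As a functor it is homotopy invariant and satisfies excision. For $N\in8\Z_{>0}$ let $b_N$ be a virtual bundle with connection that generates $\widetilde{KO}{}^0(S^N)$, and write $b=b_8$. By Bott periodicity, for $\cF=KO$ or $\cT$,
\begin{equation}\label{eq_bott}
\cF(X,Y)^{\oplus2}\simeq\cF(X\times S^N,Y\times S^N),\qquad (x,y)\mapsto x+yb_N .
\end{equation}

Let $A$ be an algebra of type $k$ on which a compact Lie group $G$ acts. Let $\mathrm{Gr}_i$ be the closed manifold of gradations with square $1$ on the $A$-module $\Sigma^{0,1}A\otimes\R^i$, based at $\beta$.

\begin{fact}[{\cite{DK}, \cite[2.3 and 2.5]{GY}}]\label{fact_class}
The space $\varinjlim\mathrm{Gr}_i$ is the $k$-th space $KO_k$ of the $KO$-spectrum. If $\cA=Q\times_GA$ for a principal $G$-bundle $Q$, then $KO^\cA(X,Y)$ is the colimit of the sets of homotopy classes of sections of $Q\times_G\mathrm{Gr}_i$ that equal $\beta$ on $Y$.
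\end{fact}

Thus $G$-bundles with $r$ classes $x_1,\dots,x_r$ are classified by the pairs of closed manifolds
\begin{equation}\label{eq_univ}
(\cU_i,Z_i)=\bigl(E_iG\times_G(\mathrm{Gr}_i)^r,\ E_iG/G\bigr),
\end{equation}
where $E_iG$ is a sequence of Stiefel manifolds approximating $EG$. We write $(\cU,BG)$ for the colimit and $u_1,\dots,u_r$ for the universal classes.

\subsection{Pushforwards}
A \emph{family} is a fiber bundle $p\colon X\to B$ with closed fibers of dimension $n\ge1$, together with a metric on $V=\ker dp$ and a horizontal distribution. These data give a connection on $V$ \cite[Section 10.1]{BGV}. We put
\[
\hA_0=\det{}^{1/2}\Bigl(\frac{R^V/2}{\sinh(R^V/2)}\Bigr),\qquad \hA=\cN\hA_0 .
\]
For a pair $(B,C)$ and a twist $\cB$ on $B$, we write $X_C=p^{-1}(C)$ and $\cA=p^*\cB\hot C(V)$. The volume element $u\,c(e_1)\cdots c(e_n)$ identifies $\Ori(\cA)$ with $p^*\Ori(\cB)\otimes\det V$. So $\int_{X/B}$ maps $\Ori(\cA)$-valued forms to $\Ori(\cB)$-valued forms.

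Let $W\to B$ be a Euclidean vector bundle. On $\Lambda W$ put $c(w)=w\wedge{}-\iota_w$ and $\hat c(w)=w\wedge{}+\iota_w$, and let $\gamma$ be the parity operator. If $E$ is a $\cB$-module, then $\Lambda W\otimes E$ is a $\cB\hot C(W)$-module, with $x\in\cB$ acting by $\gamma^{|x|}\otimes x$. The Thom isomorphism $\Th_W$ \cite{DK}, \cite[Chapter IV]{Kar} sends $[E,k_0,k_1]$ to the compactly supported class on $W$ given by
\begin{equation}\label{eq_thom}
h_i(w)=\hat c(w)\otimes1+\gamma\otimes\bigl(k_0+\psi(w)(k_i-k_0)\bigr),\qquad i=0,1.
\end{equation}
Here $\psi$ has compact support and equals $1$ near the zero section. We regard $W$ as the complement of the north pole in the sphere bundle $S(W\oplus\R)$, and extend this class by zero. Let
\[
p_!\colon KO^\cA(X,X_C)\to KO^\cB(B,C)
\]
be the Pontryagin--Thom pushforward, with signs normalized by $p_!\Th_W=\mathrm{id}$.

Let $\cF$ be one of $KO$, $\cT$, $\hE$. For an open set $U\subset X$, let $\cF_c(U)$ be the colimit of the groups $\cF(X,Y)$ over the neighborhoods $Y$ of $X\setminus U$. By excision and the five lemma it depends only on $U$.

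\begin{defn}[Transfers and differential pushforwards]\label{def_push}
A \emph{transfer} from $\cF$ to $\cG$ is a collection of homomorphisms $\cF^\cA(X,X_C)\to\cG^\cB(B,C)$, one for each family, pair and twist, with the following properties.
\begin{enumerate}
\item[(T1)] It is natural under base change.
\item[(T2)] It commutes with multiplication by vector bundles on $B$.
\item[(T3)] It is local. That is, suppose $U$ is open in both $X\setminus X_C$ and $X'\setminus X'_C$, and the two families induce the same projection and geometric data on $U$. Then the two maps $\cF_c(U)\to\cG(B,C)$ agree.
\end{enumerate}
A \emph{differential pushforward} on a module extension $\hE$ is a transfer $p_*$ from $\hE$ to itself such that
\[
R\,p_*\hat x=\int_{X/B}\hA\wedge R\hat x,\qquad p_*a(\eta)=a\Bigl(\int_{X/B}\hA\wedge\eta\Bigr),\qquad I\,p_*=p_!\,I .
\]
\end{defn}

\begin{ex}\label{ex_HS}
The map $p_!$ is a transfer. The Hopkins--Singer theory \cite{HS} and its twisted version \cite{BN,GS2} are module extensions, with vector bundles acting through their differential classes of degree zero. The standard pushforward (see \cite[4.10]{HS}, \cite{Bu2} and \cite[Appendix A]{Ya}) multiplies by a differential Thom class of a normal bundle, extends by zero, and desuspends. Each step is compatible with base change, with classes from the base, and with open inclusions. So it is a differential pushforward in the above sense.
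\end{ex}

\begin{rem}\label{rem_spin}
A spin structure on $V$ identifies $p^*\cB\hot Cl_{n,0}$-modules with $\cA$-modules by $S\mapsto\Spin(V)\times_{\Spin(n)}S$. This preserves gradations and the curvatures $F$. Everything below remains true if one allows only trivial twists and spin families, which is the setting of \cite{HS,Ya}. In the proofs one replaces $O(n)$ by $\Spin(n)$ and $\mathrm{Aut}(A)$ by the trivial group.
\end{rem}

\section{Uniqueness}\label{sec_unique}

\subsection{The uniqueness of the groups}

\begin{lem}\label{lem_rigid}
Let $G$ act on $A$ as above. Suppose that to each pair $(X,Y)$, principal $G$-bundle $Q\to X$ and classes $x_1,\dots,x_r\in KO^\cA(X,Y)$ there is assigned an element $\delta(x_1,\dots,x_r)\in\cT^\cA(X,Y)$, naturally in maps of $G$-bundles. Then $\delta(x_1b,\dots,x_rb)=0$.
\end{lem}

\begin{proof}
Let $f\colon X\times S^8\to\cU$ classify $(Q,x_1b,\dots,x_rb)$. We may assume that $f$ covers a map $X\to BG$, and that it sends $Y\times S^8$ and $X\times\{*\}$ into $BG$. Then $f$ lands in the subbundle $\cU'$ formed by the base components of the fibers. We claim that $f^*$ vanishes on $H^{[k-1]}(\cU',BG)$.

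Finite covers induce injections on real cohomology, so we may assume that $G$ is connected. The real cohomology of the base component of $KO_k$ is freely generated by the components of positive degree of $\Ph_{\rm top}$. By the Leray--Hirsch theorem, $H^*(\cU',BG)$ is spanned over $H^*(BG)$ by the nonconstant monomials in the components of the $\Ph_{\rm top}(u_l)$. These components have degree $\equiv k\pmod 2$, and $H^*(BG)$ is even. So every monomial contributing to $H^{[k-1]}$ has at least two factors. Each factor pulls back to a multiple of the top class of $S^8$. This proves the claim.

Dually, $f_*$ is zero on homology in these degrees. Its source is finite dimensional, so $f_*$ is already zero as a map to the homology of some $(\cU_i,Z_i)$. Hence $f^*$ vanishes on $\cT(\cU_i,Z_i)$, and
\[
\delta(x_1b,\dots,x_rb)=f^*\delta(u_1,\dots,u_r)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm_unique}
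Between any two module extensions $\hE$ and $\hE'$ there is a unique natural isomorphism that commutes with $R$, $I$, $a$ and the action of vector bundles. In particular $\hKO_+$ and $\hKO_-$ are canonically isomorphic to the Hopkins--Singer theory, in every degree and for every twist.
\end{thm}

\begin{proof}
The difference of two such isomorphisms induces a natural map $\delta\colon KO\to\cT$ with $\delta(x)b=\delta(xb)$. It vanishes by Lemma \ref{lem_rigid} and \eqref{eq_bott}.

We turn to existence. For $x\in KO^\cA(X,Y)$, let $\mathcal P(x)$ be the set of bijections from the lifts of $x$ in $\hE$ to its lifts in $\hE'$ that preserve $R$ and commute with adding $a(\eta)$. Such a bijection is determined by the image of one element, and this image can be any lift with the same curvature. So $\mathcal P(x)$ is a torsor over the compact group $\cT^\cA(X,Y)$. These torsors pull back along maps of pairs. By \eqref{eq_homotopy}, homotopic maps give the same pullback.

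Take $G=\mathrm{Aut}(A)$, the group of graded $*$-automorphisms, and $r=1$ in \eqref{eq_univ}. By compactness, the torsors of the universal classes on the $(\cU_i,Z_i)$ have a nonempty inverse limit. Pulling back an element of this limit along classifying maps gives a natural bijection $\Phi_0\colon\hE\to\hE'$. It preserves $R$ and $I$ and commutes with adding $a(\eta)$. Moreover $\Phi_0(0)=0$, because zero is pulled back from the pair $(Z_i,Z_i)$, whose groups vanish.

Given $\hat x\in\hE$, choose $\hat x'\in\hE'$ with the same $R$ and $I$. The element $\Phi_0(\hat xb)-\hat x'b$ lies in $\cT$ and restricts to zero on $X\times\{*\}$. By \eqref{eq_bott} it equals $yb$ for a unique $y\in\cT^\cA(X,Y)$. Put $\Phi(\hat x)=\hat x'+y$. Thus $\Phi(\hat x)$ is the unique element with the same $R$ and $I$ as $\hat x$ that satisfies
\[
\Phi(\hat x)\,b=\Phi_0(\hat xb).
\]
Hence $\Phi$ is a natural bijection that commutes with adding $a(\eta)$. The defects
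\[
\Phi_0(\hat x+\hat y)-\Phi_0(\hat x)-\Phi_0(\hat y),\qquad \Phi_0(\hat xL)-\Phi_0(\hat x)L
\]
lie in $\cT$ and depend only on $I\hat x$, $I\hat y$ and $L$. By homotopy invariance they do not depend on the connection of $L$. Apply Lemma \ref{lem_rigid}, with $G=\mathrm{Aut}(A)\times O(\operatorname{rank}L)$ for the second defect. It shows that both vanish on $\hat xb$ and $\hat yb$. So the corresponding defects of $\Phi$ are killed by $b$, and they vanish by \eqref{eq_bott}.
\end{proof}

This proof uses the compactness of $X$ only through the finiteness of its homotopy type. So the theorem holds on the whole category of pairs considered in \cite{GY}.

\subsection{The uniqueness of the pushforward}

\begin{lem}\label{lem_balls}
Let $\delta$ be a transfer from $KO$ to $\cG$, where $\cG$ is $KO$ or $\cT$. If $\delta\circ\Th_W=0$ for all sphere bundles $S(W\oplus\R)$, then $\delta=0$.
\end{lem}

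\begin{proof}
By (T1) and homotopy invariance, $\delta$ does not depend on the metric or the horizontal distribution. Let $x\in KO^\cA(X,X_C)$, and choose an embedding $\iota\colon X\to\R^N$ with $8\mid N$. By (T1) and (T2), $\delta(x)b_N=\delta(xb_N)$, where the right side refers to the family $X\times S^N\to B\times S^N$. By \eqref{eq_bott} it suffices to show that this element vanishes.

The class $b_N$ comes from the ball of radius $\epsilon$ in $\R^N\subset S^N$. The map $(z,y)\mapsto(z,y+\iota(z))$ is properly homotopic to the identity over $X$. Hence $xb_N$ comes from a class $x'\in KO_c(O)$, where
\[
O=\{(z,y)\in(X\setminus X_C)\times\R^N\mid |y-\iota(z)|<\epsilon\}.
\]
Let $\Omega\subset B\times\R^N$ be the set of points within fiberwise distance $2\epsilon$ of $(p,\iota)(X)$. For small $\epsilon$ it is a disc bundle $q\colon\Omega\to X$, where $q$ is the nearest point map. Choose a neighborhood $C'$ of $C\times S^N$ and of the closure of the complement of $\Omega$ that misses the projection of the support of $x'$. Then $\delta(xb_N)$ is the image of
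\[
\delta(x')\in\cG(B\times S^N,C')\simeq\cG(\Omega,\Omega\cap C').
\]
So we may compute over the base $\Omega$.

Over $\Omega$ the family has the section $q$. For small $\epsilon$, the set $O$ lies in a bundle of geodesic balls around this section. This ball bundle is diffeomorphic to $W=q^*V$, so $x'$ extends to $\Th_W(y)$ for some $y\in KO^\cB(\Omega,\Omega\cap C')$. Give $S(W\oplus\R)$ geometric data that extend those of the ball bundle. By (T3), $\delta(x')=\delta(\Th_Wy)=0$.
\end{proof}

\begin{thm}\label{thm_unique_push}
A module extension has at most one differential pushforward.
\end{thm}

\begin{proof}
The difference of two pushforwards vanishes on the image of $a$ and is killed by $R$ and $I$. So it is a transfer $\delta$ from $KO$ to $\cT$. The assignment $y\mapsto\delta(\Th_Wy)$ satisfies the hypothesis of Lemma \ref{lem_rigid} with $G=\mathrm{Aut}(A)\times O(n)$. Therefore
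\[
\delta(\Th_Wy)\,b=\delta(\Th_W(yb))=0 .
\]
Now apply \eqref{eq_bott} and Lemma \ref{lem_balls}.
\end{proof}

\section{The differential index of a pair of operators}\label{sec_eta}

\subsection{Eta forms}
Fix a family, a twist $\cB$ of type $k$, and an $\cA$-module $S$. We give $\cA$ the product connection. The fiberwise sections of $S$, tensored with half-densities, form an infinite-dimensional $\cB$-module $\cH$ over $B$. The Dirac operator $D=\sum c(e_j)\nabla_{e_j}$ is self-adjoint and lies in $\End^1_\cB(\cH)$. The rescaled Bismut superconnection \cite{Bi}, \cite[Chapter 10]{BGV} is
\[
\bB_s=sD+\nabla^\cH-\frac{c(\kappa)}{4s},\qquad s>0,
\]
where $\kappa$ is the curvature of the horizontal distribution. We define $F$ and $\Theta$ on $\cH$ using $R^\cB$ and $\tau_\cB$. Locally on $B$ we may assume that $\cB$ and its connection are trivial. Then $F(\bA)=\bA^2$, and the usual theory applies.

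\begin{prop}\label{prop_local}
Let $\phi$ be a self-adjoint section of $\End^1_\cA(S)$. On $(0,\infty)_s\times[0,\infty)_t\times B$ put
\[
\Theta=\Theta(d_s+d_t+\bB_s+t\phi),\qquad \Theta_0=(2\pi)^{-n/2}\int_{X/B}\hA_0\wedge\Theta(d_t+\nabla+t\phi).
\]
\begin{enumerate}
\item As $s\to0$ we have $\Theta=\Theta_0+O(s)+ds\wedge O(1)$, uniformly for $t\le1$.
\item If $\phi$ is invertible, there are $c,\epsilon_0>0$ such that, for $s\le\epsilon_0(1+t)$,
\[
\Theta=\Theta_0+O(se^{-ct^2})+ds\wedge O(e^{-ct^2}).
\]
\end{enumerate}
The estimates hold with all derivatives along $B$.
\end{prop}

The proof is in Subsection \ref{subsec_proof_local}. We shall add to $\cH$ a $\cB$-module $E$ of finite rank, on which $D=0$ and $\bB_s=\nabla^E$.

\begin{defn}[Tamings and $\heta(P)$]
A \emph{taming} of $\cH\oplus E$ is an invertible self-adjoint family $P=D+\phi+K$ in $\End^1_\cB(\cH\oplus E)$ of the following form. The operator $\phi$ is a sum of bundle endomorphisms of $S$ and of $E$, and $K$ is a smooth family of smoothing operators whose block from $E$ to $E$ is zero. Fix once and for all a smooth function $\chi(s)$ that is $0$ for $s\le1$ and $1$ for $s\ge2$. The \emph{eta form} $\heta(P)\in\Omega^{[k]}(B)$ is the part of degree $\equiv k\pmod4$ of
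\[
-\pi^{-1/2}\,\cN\int_{s\in(0,\infty)}\Theta\bigl(d_s+\bB_s+s\phi+s\chi(s)K\bigr).
\]
\end{defn}

The integral converges at $0$ by Proposition \ref{prop_local} (1) with $t=s$. It converges at $\infty$ because $P$ is invertible \cite[Chapter 9]{BGV}, \cite{MP}. The form $\heta(P)$ is natural and additive, and $\heta(P\otimes1_L)=\heta(P)\wedge\Ph(L)$. If $\cH=0$ it equals $\Ph(P)$. By Stokes' theorem, $d\heta(P)$ is determined by the limit of the integrand at $s=0$, which does not depend on $\phi$ or $K$. So $\heta(P_1)-\heta(P_0)$ is closed for any two tamings.

\begin{rem}\label{rem_twice}
Suppose that an open set $U$ is embedded twice in $X$, with disjoint images and with the same projection, geometric data and module. We may then allow $\phi$ to have entries, compactly supported in $U$, that map one copy to the other. Over $U$, the operator $D+\phi$ is an ordinary Dirac-type operator on $S\otimes\R^2$. Parametrices are patched using a cutoff function that is the same on both copies. The proof of Proposition \ref{prop_local} is local. So everything in this section holds for such $\phi$, with the integrand of $\Theta_0$ over $U$ computed on $S\otimes\R^2$.
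\end{rem}

\subsection{The reduction to finite rank}

\begin{prop}\label{prop_ind}
There is a unique way to assign an element $\Ind(P_0,P_1)\in\hKO_+^\cB(B,C)$ to each pair of tamings of $\cH\oplus E$ that agree over $C$, so that the following hold.
\begin{enumerate}
\item Its curvature is $\heta(P_1)-\heta(P_0)$.
\item It is natural under base change, additive, and zero if $P_0=P_1$.
\item If $\cH=0$, it equals $[E,P_0,P_1,0]$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(4)] It commutes with tensoring by vector bundles on $B$.
\item[(5)] If $P_0$ and $P_1$ preserve a smooth $\cB$-submodule $E_0$ of finite rank and agree on $E_0^\perp$, then $I\,\Ind(P_0,P_1)=[E_0,P_0,P_1]$.
\end{enumerate}
\end{prop}

\begin{proof}
We deform the pair to a pair of finite rank in three steps. Throughout, its two members agree over $C$. Let $\rho,\sigma\colon\R\to[0,1]$ be even, smooth and compactly supported, with $\rho=1$ on $[-\Lambda,\Lambda]$ and $\sigma=1$ on $\operatorname{supp}\rho$. Let $w$ be a positive even smooth function on $\R\setminus\{0\}$ that equals $|\lambda|^{-1/2}$ on $\operatorname{supp}\sigma$ and $1$ near infinity. We use the same letters for $\rho(P_0)$, $\sigma(P_0)$ and $w(P_0)$. These operators commute with $\cB$, and $\rho$, $\sigma$ and $w-1$ are smoothing.

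\emph{Step 1.} Put $Z=P_1-P_0$. It is bounded and $P_1^{-1}$ is compact, so $\|(Z-\rho Z\rho)P_1^{-1}\|\to0$ as $\Lambda\to\infty$, uniformly on $B$. For large $\Lambda$, the segment from $P_1$ to $P_0+\rho Z\rho$ therefore consists of tamings. We move the second member along it.

\emph{Step 2.} Replace each member $P$ by $w_rPw_r$, where $w_r=1-r+rw$ and $0\le r\le1$. We arrive at $(P',P'+K')$, where $P'=w^2P_0$ and $K'=w\rho Z\rho w$. Note that $\sigma P'=\sigma\operatorname{sgn}(P_0)$ and $\sigma K'=K'$.

\emph{Step 3.} Letting $\beta$ act by $\operatorname{sgn}(P_0)$ makes $\cH\oplus E$ a $\Sigma^{0,1}\cB$-module. Locally on $B$, the range of $\sigma$ lies in a smooth spectral subbundle of finite rank. This subbundle has a local isometric embedding $j_\nu$ into a free $\Sigma^{0,1}\cB$-module. Choose a finite partition of unity $\sum\psi_\nu^2=1$, and put $j=\bigoplus_\nu\psi_\nu j_\nu\sigma$. This is a $\Sigma^{0,1}\cB$-linear smoothing map from $\cH\oplus E$ to a module $E'$ of finite rank, with $j^*j=\sigma^2$. It satisfies $jP'=\beta j$.

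Add $(\beta,\beta)$ on $E'$ to the pair, and conjugate by
\[
U_\theta=\exp\theta\begin{pmatrix}0&-j^*\\ j&0\end{pmatrix},\qquad 0\le\theta\le\pi/2 .
\]
The operator $U_\theta-1$ is smoothing, and $U_\theta$ commutes with $P'\oplus\beta$. On vectors fixed by $\sigma$, the map $U_{\pi/2}$ agrees with $j$. So we arrive at
\[
(P'\oplus\beta,\ P'\oplus g),\qquad g=\beta+jK'j^*.
\]

Let $\Xi$ be the difference of the eta forms of the two members along this homotopy. Define
\begin{equation}\label{eq_def_ind}
\Ind(P_0,P_1)=[E',\beta,g,0]-a\Bigl(\int\Xi\Bigr),
\end{equation}
where we integrate over the homotopy parameter. By \eqref{eq_homotopy}, properties (1)--(3) force this formula, which proves uniqueness. Since $\Xi$ is closed, \eqref{eq_def_ind} satisfies (1).

Next we show that \eqref{eq_def_ind} does not depend on the choices. Suppose two sets of choices are the restrictions of one set of choices over $[0,1]\times B$. This gives a class whose curvature is pulled back from $B$, so its two restrictions agree by \eqref{eq_homotopy}. Adding to $E'$ a summand on which $j$ is zero changes nothing. Hence we may change the connection on $E'$, and we may join two maps $j,j'$ by $j\cos\theta\oplus j'\sin\theta$. By linear interpolation we may then change $w$, $\sigma$ and $\rho$, in this order, to a common larger choice. Here we choose $j$ over $[0,1]\times B$ when $\sigma$ varies.

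Properties (2) and (4) now follow, because choices can be pulled back, added and tensored. If $\cH=0$, the whole homotopy is a cocycle for $\hKO_+$, so (3) follows from \eqref{eq_homotopy}. For (5), take $\Lambda$ larger than the norm of $P_0$ on $E_0$. Then $j$ embeds $E_0$ isometrically and carries $(wP_0w,wP_1w)$ to $(\beta,g)$, while $g=\beta$ on $j(E_0)^\perp$.
\end{proof}

\subsection{The large mass limit}
Let $h_0,h_1$ be gradations on $S$ that agree on $X_C$. We have
\[
(D+Th_i)^2=D^2+T\,c(\nabla h_i)+T^2h_i^2,
\]
so $D+Th_i$ is a taming for large $T$. Regard $\epsilon=1/T$ as a coordinate on the base, and put
\[
\Xi=\heta(D+h_1/\epsilon)-\heta(D+h_0/\epsilon).
\]

\begin{prop}\label{prop_limit}
With all derivatives along $B$, we have
\[
\Xi=\int_{X/B}\hA\wedge\bigl(\Ph(h_1)-\Ph(h_0)\bigr)+O(\epsilon)+d\epsilon\wedge O(1).
\]
In particular $\omega_T:=\int_{\epsilon\in(0,1/T]}\Xi$ is a smooth form that is $O(T^{-1})$ in every $C^l$-norm.
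\end{prop}

\begin{proof}
Substitute $s=\epsilon t$ in the integral defining $\heta(D+h_i/\epsilon)$. The integrand becomes the pullback of the form $\Theta$ of Proposition \ref{prop_local}, with $\phi=h_i$ and $ds=\epsilon\,dt+t\,d\epsilon$. For $\epsilon\le\epsilon_0$, part (2) of that proposition applies for all $t$. Integrating over $t$ gives the result, since $\cN$ absorbs the factor $(2\pi)^{-n/2}$.
\end{proof}

\section{The index theorem}\label{sec_index}

\begin{thm}\label{thm_main}
The theory $\hKO_+$ has exactly one differential pushforward $p_*$. For every family, every twist $\cB$, every cocycle $(S,h_0,h_1,0)$ on $(X,X_C)$ and all large $T$, we have
\begin{equation}\label{eq_main}
\Ind(D+Th_0,\,D+Th_1)=p_*[S,h_0,h_1,0]+a(\omega_T),
\end{equation}
where $\omega_T=O(T^{-1})$ is the form of Proposition \ref{prop_limit}. Under the isomorphism of Theorem \ref{thm_unique}, $p_*$ is the Hopkins--Singer pushforward.
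\end{thm}

We need one index computation. Its proof is in Subsection \ref{subsec_proof_sphere}.

\begin{lem}\label{lem_sphere}
On a round sphere bundle $S(W\oplus\R)$, the class $\Th_W(y)$ has a representative $(S,h_0,h_1)$ such that $I\,\Ind(D+Th_0,D+Th_1)=y$ for large $T$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Define
\[
p_*(S,h_0,h_1,\eta)=\Ind(D+Th_0,D+Th_1)-a(\omega_T)+a\Bigl(\int_{X/B}\hA\wedge\eta\Bigr).
\]
By \eqref{eq_homotopy} this does not depend on $T$. It is additive and satisfies (T1) and (T2). By Proposition \ref{prop_limit}, its curvature is the fiber integral of $\hA$ times the curvature of the cocycle.

Let $h_r$ be a homotopy that is constant on $X_C$. Apply $p_*$ to $(S,h_0,h_r,0)$ over $[0,1]\times B$ and use \eqref{eq_homotopy}. We get
\[
p_*(S,h_0,h_1,0)=a\Bigl(\int_{X/B}\hA\wedge\int_0^1\Ph(h_r)\Bigr).
\]
So $p_*$ descends to $\hKO_+$.

We prove (T3). Let $p$ and $p'$ be two families that share an open set $U$. The two maps agree on the image of $a$. By Fact \ref{fact_class}, it therefore suffices to treat $\hat x=[S,\beta,h,0]$, where $S=\Sigma^{0,1}\cA\otimes\R^i$ and $h=\beta$ outside a compact subset of $U$. The module $S$, its connection and $\beta$ are defined on both $X$ and $X'$.

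Consider the family $X\sqcup X'$. Let $J$ be the generator of the rotations of $\R^2$, and put
\[
h_\theta=e^{\theta J}(h\oplus\beta)e^{-\theta J}\quad\text{on }S\otimes\R^2\to U,\qquad 0\le\theta\le\pi/2 .
\]
Extend $h_\theta$ by $\beta$ outside the two copies of $U$. By Remark \ref{rem_twice}, the definition of $p_*$ applies to the pair $(\beta\oplus\beta,h_\theta)$ over $[0,\pi/2]\times B$. The resulting class restricts to $p_*\hat x$ at $\theta=0$ and to $p'_*\hat x$ at $\theta=\pi/2$. By \eqref{eq_homotopy}, it is enough to show that $\Ph(h_\theta)$ has no $d\theta$-component.

After conjugation by $e^{\theta J}$, the curvature of $d_t+d_\theta+\nabla+th_\theta$ is a diagonal matrix plus $t\,d\theta\,[J,h\oplus\beta]$. The last term is off-diagonal, and it occurs at most once in each term of the exponential. So it does not contribute to the trace. This proves (T3).

It follows that $I p_*-p_!I$ induces a transfer from $KO$ to $KO$. This transfer vanishes on Thom classes by Lemma \ref{lem_sphere}, so it is zero by Lemma \ref{lem_balls}. Hence $p_*$ is a differential pushforward. The remaining assertions follow from Theorem \ref{thm_unique_push} and Example \ref{ex_HS}.
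\end{proof}

For parallel gradations we obtain a real and twisted counterpart of the theorem of Freed and Lott. Let $S$ be a module over $p^*\Sigma^{0,1}\cB\hot C(V)$, so that $\beta$ is a parallel gradation of the underlying $\cA$-module. We use $\beta u$ as the volume element of $\Sigma^{0,1}\cB$.

\begin{cor}\label{cor_massless}
Let $E$ be a $\Sigma^{0,1}\cB$-module of finite rank, and let $D+K$ be a taming of $\cH\oplus E$ for the twist $\Sigma^{0,1}\cB$, with $\phi=0$. Then, in $\hKO_+^\cB(B)$,
\[
p_*[S,-\beta,\beta,0]+[E,-\beta,\beta,0]=a\bigl(\heta(D+K)\bigr).
\]
In particular, if $B=\pt$, then
\begin{equation}\label{eq_eta}
p_*[S,-\beta,\beta,0]+[\ker D,\beta,-\beta,0]=a\Bigl(\frac1{\sqrt\pi}\int_0^\infty\tau_{\Sigma^{0,1}\cB}\bigl(De^{-s^2D^2}\bigr)ds\Bigr).
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{thm_main}, the left side equals $\Ind(D-T\beta,D+T\beta)$ on $\cH\oplus E$, up to $a(O(T^{-1}))$. The operators $D+\lambda K+r\beta$ are tamings if $r\ne0$ or $\lambda=1$. Put $z=sr$ and $\bA=d_s+d_\lambda+\bB_s+s\chi(s)\lambda K$. Since $\beta$ supercommutes with $\bA$, we have
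\[
\Theta_\cB(d_r+\bA+z\beta)=e^{-z^2}\bigl(\Theta_\cB(\bA)-\sqrt2\,dz\wedge\Theta_{\Sigma^{0,1}\cB}(\bA)\bigr).
\]

First move $\lambda$ from $0$ to $1$, with $r=\pm T$. The terms with $d\lambda$ occur only for $s\ge1$. There they are bounded by a polynomial in $s$ and $T$ times $e^{-s^2T^2}$. So this changes the index by $a(o(1))$. At $\lambda=1$, formula \eqref{eq_homotopy} shows that the index is $a(\int_{-T}^T\heta(D+K+r\beta))$. By the displayed formula and dominated convergence, this integral tends to $\heta(D+K)$. The kernel of $a$ is closed in the $C^\infty$-topology, and the first assertion follows.

If $B=\pt$, let $E$ be $\ker D$ with the odd elements acting by the opposite sign, and let $K$ exchange $E$ and $\ker D$. The map $\beta$ identifies $(E,-\beta,\beta)$ with $(\ker D,\beta,-\beta)$ as $\cB$-cocycles. The operator $K$ is off-diagonal, so it does not contribute to $\heta(D+K)$. This gives \eqref{eq_eta}.
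\end{proof}

\section{Mass terms and Pfaffians}\label{sec_pf}

\subsection{The phase of the Pfaffian}
Let $B=\pt$ and $\cB=Cl_{0,3}$, which has type $-3$. Call its generators $\gamma_1,\gamma_2,\gamma_3$, and put $u=\gamma_1\gamma_2\gamma_3$. A $\cB$-module $H$ has the complex structure $i=\gamma_3\gamma_2$ and the complex subspace $H^+=\ker(\gamma_1-1)$. A self-adjoint $P\in\End^1_\cB(H)$ defines a complex bilinear form on $H^+$ by
\[
\mathsf b_P(\psi,\psi')=\langle\gamma_2\psi,P\psi'\rangle .
\]
This form is skew-symmetric. In finite dimensions, $P\mapsto\mathsf b_P$ is a bijection from gradations to nondegenerate skew-symmetric forms. We write $\Pf P$ for the Pfaffian of $\mathsf b_P$. It satisfies $d\log\Pf P=\frac12\Tr_{H^+}(P^{-1}dP)$.

Since $u=-\gamma_1i$, we have $\tau_\cB(Z)=\sqrt2\,\Ima\Tr_{H^+}Z$ for $Z\in\End^0_\cB(H)$. For a path $P=P_r$, the $2$-form part of $\Theta(d_s+d_r+sP)$ is $-s\,\tau_\cB(P\dot Pe^{-s^2P^2})\,ds\wedge dr$. So, in degree one,
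\begin{equation}\label{eq_one_form}
-\pi^{-1/2}\cN\int_{s\ge\sqrt\epsilon}\Theta(d_s+d_r+sP)=\frac1{2\pi}\Ima\Tr_{H^+}\bigl(P^{-1}\dot Pe^{-\epsilon P^2}\bigr)\,dr .
\end{equation}
In finite dimensions, the $1$-form part of $\Ph(P)$ is therefore $\pi^{-1}d\arg\Pf P$, whose periods form $2\Z$. Since $KO^{-3}(\pt)=0$, we get an isomorphism
\[
\mathbf e\colon\hKO_+^\cB(\pt)\to U(1),\qquad \mathbf e(a(\eta))=e^{\pi i\eta}.
\]
It sends $[H,P_0,P_1,0]$ to the phase of $\Pf P_1/\Pf P_0$.

Now let $X$ be a closed Riemannian manifold and $S$ a $Cl_{0,3}\hot C(TX)$-module. Let $P_0=D+\phi_0$ and $P_1=D+\phi_1$ be tamings. They are joined by a path $P_r=D+\phi_r+K_r$ of tamings. Indeed, as in Step 1 of Proposition \ref{prop_ind}, we can join $P_1$ to $P_0+\Pi(P_1-P_0)\Pi$, where $\Pi$ is a spectral projection of $P_0^2$ of large finite rank. On the range of $\Pi$, the space of nondegenerate skew-symmetric forms is connected.

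\begin{defn}[The regularized phase]\label{def_phase}
We put
\[
\arg\frac{\Pf P_1}{\Pf P_0}=\lim_{\epsilon\to0}\frac12\int_0^1\Ima\Tr_{\cH^+}\bigl(P_r^{-1}\dot P_re^{-\epsilon P_r^2}\bigr)\,dr\pmod{2\pi}.
\]
\end{defn}

This is the heat kernel regularization that underlies the connection of Bismut and Freed \cite{BF}.

\begin{thm}\label{thm_pf}
The limit in Definition \ref{def_phase} exists, and modulo $2\pi$ it does not depend on the path. For any gradations $h_0,h_1$ on $S$, we have
\[
\exp\Bigl(i\arg\frac{\Pf(D+Th_1)}{\Pf(D+Th_0)}\Bigr)=\mathbf e\bigl(p_*[S,h_0,h_1,0]\bigr)+O(T^{-1}).
\]
\end{thm}

\begin{proof}
By \eqref{eq_homotopy}, $\Ind(P_0,P_1)=a(\int_0^1\heta(P_r))$. We show that the cutoff $\chi$ can be removed from this integral. Put $\chi_\lambda=\lambda+(1-\lambda)\chi$, and apply Stokes' theorem to
\[
\Theta\bigl(d_s+d_r+d_\lambda+s(D+\phi_r+\chi_\lambda(s)K_r)\bigr)\quad\text{on }[\sqrt\epsilon,\infty)\times[0,1]_r\times[0,1]_\lambda .
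\]
The faces $r=0$ and $r=1$ contribute nothing, because $K_0=K_1=0$. On the face $s=\sqrt\epsilon$, the $\lambda$-derivative of the operator has trace norm $O(s)$, and its $r$-derivative has operator norm $O(s)$. So this face contributes $O(\epsilon)$.

Comparing the faces $\lambda=0$ and $\lambda=1$ and using \eqref{eq_one_form}, we find that the limit exists and equals $\pi\int_0^1\heta(P_r)$. Hence the phase is $\mathbf e(\Ind(P_0,P_1))$, whatever the path. Now apply \eqref{eq_main}.
\end{proof}

\begin{ex}
Let $\beta$ be a parallel gradation with $\beta^2=1$, and let $D_0$ be the self-adjoint operator $-iD\beta$ on $\cH^+$. Then \eqref{eq_eta} reads
\[
\mathbf e\bigl(p_*[S,-\beta,\beta,0]\bigr)=e^{\pi i\xi},\qquad \xi=\tfrac12\bigl(\eta(D_0)+\dim_\C\ker D_0\bigr),
\]
where $\eta(D_0)$ is the invariant of Atiyah, Patodi and Singer \cite{APS}. The manifold $X$ need not be orientable.
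\end{ex}

\subsection{The Wick rotation and the Anderson duality}
We translate Theorem \ref{thm_pf} into the language of \cite[1.1]{GY}. There one starts from a real $Cl_{1,n}$-module $M$. Its generators are $\alpha$, with $\alpha^2=-1$, and $\beta_1,\dots,\beta_{n-1},\gamma$, with square $1$. A mass term $m$ is an invertible skew-adjoint operator that anticommutes with all of them. On $M_\C$ the Euclidean generators are $c_j=\beta_j$ for $j<n$ and $c_n=i\alpha$. On a spin manifold $X$ they define a bundle $\slashed M=\Spin(X)\times_{\Spin(n)}M_\C$ and an operator $\slashed D=\sum c_j\nabla_j$.

Let $J$ be complex conjugation followed by $\alpha$. Then $J^2=-1$, and $J$ anticommutes with $c_j$, $\gamma$ and $m$. Put
\[
\gamma_1=\gamma,\qquad\gamma_2=\gamma J,\qquad\gamma_3=i\gamma J,\qquad c(e_j)=\gamma c_j,\qquad h=\gamma m .
\]
This makes $\slashed M$ a real $Cl_{0,3}\hot C(TX)$-module with a gradation $h$. We have $D+Th=\gamma(\slashed D+Tm)$, so
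\[
\mathsf b_{D+Th}(\psi,\psi')=\int_X\langle J\psi,(\slashed D+Tm)\psi'\rangle .
\]
This is the form whose Pfaffian is the partition function in \cite[1.1.2]{GY}.

The real module $M_\C$, with the generators $c_j,\gamma,J,iJ$, corresponds to $M$ under $(1,1)$-periodicity. Indeed, the volume element of the algebra generated by $c_n$ and $iJ$ is complex conjugation, up to sign. Multiplication by $\gamma$ is the isomorphism from $\hKO_-$ to $\hKO_+$ of \cite[Section 5]{GY}. Forming $\slashed M$ is the identification of Remark \ref{rem_spin}. So $[\slashed M,\gamma m_0,\gamma m_1,0]$ is the class
\[
[M,m_0,m_1,0]\in\hKO_-^{1,n}(X)\simeq\hKO^{n-3}(X),
\]
and Theorem \ref{thm_pf} is the statement expected in \cite[1.1.2]{GY}.

Let $I\Omega^{\Spin}$ be the Anderson dual of spin bordism. An element of its differential extension \cite{YY} consists of a closed form and an $\R/\Z$-valued partition function. Let $\gamma_{KO}\in IKO^4(\pt)$ be the Anderson self-duality class. We choose its sign so that the induced isomorphism $\hKO^{-3}(\pt)\simeq\R/\Z$ is $\frac1{2\pi i}\log\mathbf e$.

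\begin{fact}[{\cite[Section 3]{Ya}}]
For $\hat x\in\hKO^{n-3}(Z)$ in the Hopkins--Singer theory, there is an element $\Phi_{\rm ABS}(\hat x\otimes\gamma_{KO})\in(\widehat{I\Omega^{\Spin}})^{n+1}(Z)$. Its partition function on a closed spin $n$-manifold $X$ with a map $f\colon X\to Z$ is $p_*f^*\hat x\in\R/\Z$. Its deformation class is the image of $I\hat x$ under
\begin{equation}\label{eq_ABS}
KO^{n-3}(Z)\xrightarrow{\gamma_{KO}}IKO^{n+1}(Z)\xrightarrow{I{\rm ABS}}(I\Omega^{\Spin})^{n+1}(Z).
\end{equation}
\end{fact}

Combining this with Theorems \ref{thm_main} and \ref{thm_pf} gives the following.

\begin{cor}\label{cor_FH}
Let $m_0,m_1$ be smooth families of mass terms on $M$ parametrized by a manifold $Z$, and put $\hat x=[M,m_0,m_1,0]$. For every closed Riemannian spin $n$-manifold $X$ and every smooth map $f\colon X\to Z$, the limit
\[
\lim_{T\to\infty}\frac1{2\pi}\arg\frac{\Pf(\slashed D+Tf^*m_1)}{\Pf(\slashed D+Tf^*m_0)}\in\R/\Z
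\]
exists and is the partition function of $\Phi_{\rm ABS}(\hat x\otimes\gamma_{KO})$. The deformation class of this element is given by \eqref{eq_ABS}.
\end{cor}

\section{The proofs}\label{sec_proofs}

\subsection{The proof of Proposition \ref{prop_local}}\label{subsec_proof_local}
We first obtain an expansion in $s$ that is uniform in $t$. Then we determine its leading terms.

\emph{Step 1: a uniform expansion.} In case (2), choose $c>0$ with $\phi^2\ge2c$. In case (1), put $c=0$ and assume $t\le1$. Write
\[
F(d_s+d_t+\bB_s+t\phi)=H+F_+,\qquad H=(sD+t\phi)^2 .
\]
The operator $F_+$ has positive form degree, so it is nilpotent. It is a Laurent polynomial in $s$ and a polynomial in $t$, whose coefficients are fiberwise differential operators of order at most $1$. If $\epsilon_0$ is small and $s\le\epsilon_0(1+t)$, then $H\ge\frac32ct^2-\frac12$. Let $\Gamma$ be the contour
\[
\lambda=\tfrac32ct^2-1+re^{\pm i\pi/4},\qquad r\ge0 .
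\]
After $l$ integrations by parts, $e^{-(H+F_+)}$ is a constant times the finite sum
\begin{equation}\label{eq_contour}
\sum_{j\ge0}\int_\Gamma e^{-\lambda}\,\partial_\lambda^l\Bigl[(\lambda-H)^{-1}\bigl(F_+(\lambda-H)^{-1}\bigr)^j\Bigr]d\lambda .
\end{equation}
We take $l>n$, so that the integrand is of trace class.

Put $T=t/s$ and $\nu^2=\lambda/s^2$. Then $H-\lambda=s^2\bigl((D+T\phi)^2-\nu^2\bigr)$. As an operator with parameter $(T,\nu)$, the second factor has principal symbol $|\xi|^2+T^2\phi^2-\nu^2$. There is $\delta>0$ such that, for $\lambda\in\Gamma$ and $x\ge2ct^2$,
\[
|\lambda-x|\ge\delta(|\lambda|+t^2+x),\qquad |\lambda|+t^2\ge\delta(1+t)^2 .
\]
So $(T,\nu)$ stays in a closed cone on which the operator is elliptic with parameter. Moreover $|(T,\nu)|\ge\sqrt\delta\,(1+t)/s$, which is large if $\epsilon_0$ is small.

By the calculus with parameter \cite[Section 9]{Sh}, the integrand of \eqref{eq_contour} is $e^{-\lambda}$ times a finite sum of monomials in $s^{\pm1}$ and $t$ multiplied by classical operators with parameter, of order less than $-n$. The trace of such an operator has a complete expansion in homogeneous functions of $(T,\nu)$ of integer degrees. The remainders are uniformly $O(|(T,\nu)|^{-M})$, with $M$ as large as we wish. The same holds after differentiation along $B$.

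A homogeneous function of degree $d$ satisfies $g(T,\nu)=s^{-d}g(t,\sqrt\lambda)$. On $\Gamma$ we have $|e^{-\lambda}|=e^{1-3ct^2/2-r/\sqrt2}$, which absorbs all powers of $t$ and $\lambda$. Since $s\le\epsilon_0(1+t)$, any positive power of $s$ is bounded by $s$ times a polynomial in $t$. We conclude that
\begin{equation}\label{eq_expansion}
\Theta=\sum_{j=-N}^{0}s^j\,\Theta^{(j)}+O(se^{-ct^2}),\qquad \Theta^{(j)}=O(e^{-ct^2}),
\end{equation}
for some $N$, where the coefficients of the forms $\Theta^{(j)}$ do not depend on $s$.

\emph{Step 2: the terms without $ds$.} For fixed $t$, these terms converge to $\Theta_0$ as $s\to0$. This is Bismut's local families index theorem \cite[Chapter 10]{BGV}, in the form for superconnections proved by Kahle \cite[Theorem 5.33]{Ka}. We explain why the proof by Getzler's rescaling applies to our modules, and we record the constant.

We have $\End_\cB(S)=C(V)\hot\End_\cA(S)$. If a Clifford monomial $c_I$ omits some $c(e_j)$, then $c_I\xi$ is a supercommutator with $c(e_j)$ for every $\xi\in\End_\cA(S)$. So $\tau_\cB$ vanishes in Clifford degree less than $n$, whatever the parity of $n$. In top degree, our choice of volume elements gives
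\[
\tau_\cB\bigl(c(e_1)\cdots c(e_n)\xi\bigr)=2^{n/2}\tau_\cA(\xi).
\]
These are the only properties of the supertrace that the rescaling uses.

Adding $d_t+t\phi$ to $\bB_s$ adds the term
\[
dt\,\phi+t\bigl(s\,c(\nabla^{\rm vert}\phi)+\nabla^{\rm hor}\phi\bigr)+t^2\phi^2,
\]
of order zero, to Bismut's Lichnerowicz formula. Under the rescaling at a point of $X$, this term converges to the value of $F(d_t+\nabla+t\phi)-F(\nabla)$ at that point. By Mehler's formula, the rescaled heat kernel on the diagonal converges to
\[
(4\pi)^{-n/2}\hA_0\,e^{-F(d_t+\nabla+t\phi)} .
\]
Taking the trace gives $\Theta_0$.

\emph{Step 3: the terms with $ds$.} As in \cite[Section 10.5]{BGV}, apply Step 2 to the family over $(0,\infty)_r\times B$ whose vertical metric is multiplied by $r^{-2}$. Its rescaled Bismut superconnection is $d_r+\bB_{rs}$. The curvatures of $V$ and $S$ are pulled back from $X$, so the limit has no $dr$-component. At $r=1$ this says that $s\,\iota_{\partial_s}\Theta\to0$.

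By Steps 2 and 3, the forms $\Theta^{(j)}$ with $j<0$ in \eqref{eq_expansion} vanish, and $\Theta^{(0)}$ equals $\Theta_0$ modulo $ds$. This proves the proposition. \qed

\subsection{The proof of Lemma \ref{lem_sphere}}\label{subsec_proof_sphere}
Write $y=[E,k_0,k_1]$ with $k_i^2=1$. Let $f$ be the height function on $X=S(W\oplus\R)$. Let $\psi$ be a function that is $1$ near the south pole and $0$ near the north pole, and put $\tilde k_i=k_0+\psi(k_i-k_0)$. By \eqref{eq_thom}, the class $\Th_W(y)$ is represented by
\[
S=\Lambda V\otimes E,\qquad h_i=\hat c(df)+\gamma\otimes\tilde k_i,
\]
where $df$ is the fiberwise differential. Here $D=d+d^*$. Put
\[
Q=D+T\hat c(df),\qquad P_i(\mu)=Q+\mu\,\gamma\otimes\tilde k_i,
\]
so that $D+Th_i=P_i(T)$.

We claim that there is $\mu_0$ such that $P_i(\mu)$ is invertible for $\mu_0\le\mu\le T$ and all large $T$. Choose a partition of unity $\psi_1^2+\psi_2^2=1$, with $\psi_1$ supported where $\psi$ is locally constant and $\psi_2$ supported away from the poles. On the support of $\psi_1$ we have $P_i(\mu)^2=Q^2+\mu^2$. On the support of $\psi_2$ we have $P_i(\mu)^2\ge c_1T^2-c_2T$ for constants $c_1,c_2>0$. Therefore
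\begin{align*}
\|P_i(\mu)v\|^2&=\sum_\nu\bigl(\|P_i(\mu)\psi_\nu v\|^2-\|\,|d\psi_\nu|\,v\|^2\bigr)\\
&\ge\bigl(\min(\mu^2,\,c_1T^2-c_2T)-c_3\bigr)\|v\|^2,
\end{align*}
where $c_3$ does not depend on $T$ or $\mu$. This proves the claim. So we may replace the pair by $(P_0(\mu_0),P_1(\mu_0))$.

The operator $Q$ is the Witten deformation \cite{Wi} for a Morse function with two critical points. Its kernel on $\Lambda V$ is spanned by $e^{-Tf}$ and $e^{Tf}\mathrm{vol}$, and the rest of the spectrum of $Q^2$ tends to infinity with $T$. Let $\Pi$ be the projection onto $\ker Q=E\oplus(\det W\otimes E)$. The two summands concentrate at the south and north poles respectively. Hence
\[
\Pi(\gamma\otimes\tilde k_i)\Pi\longrightarrow k_i\oplus(-1)^nk_0\qquad(T\to\infty).
\]

Consider the segment from $P_i(\mu_0)$ to $Q+\mu_0\Pi(\gamma\otimes\tilde k_i)\Pi$. Along it, the block on $\ker Q$ is constant and uniformly invertible for large $T$. The off-diagonal blocks are bounded, and the inverse of the remaining block tends to zero. So the segment consists of tamings when $T$ is large. In all these homotopies the two members agree over $C$. By Proposition \ref{prop_ind} (5), the class $I\,\Ind(D+Th_0,D+Th_1)$ equals
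\[
[E,k_0,k_1]+[\det W\otimes E,(-1)^nk_0,(-1)^nk_0]=y .
\]
This proves the lemma. \qed

\end{document}
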